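\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rd}{\;\leftarrow\;}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ucl}{\operatorname{ucl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\TREE}{\operatorname{TREE}}
\newcommand{\Ack}{\operatorname{Ack}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\sib}{\mathsf{sib}}
\newcommand{\meet}{\mathsf{meet}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathrm{CA}_0}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}[1]{\mathit{#1}}

\begin{document}
\title{The Complexity of Datalog on Trees}
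\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study datalog on colored trees, where programs have access to the
descendant order but not to the child relation. For four natural
vocabularies we prove matching upper and lower bounds on the number of
stages a program needs and on the complexity of containment and
equivalence. Both are given by the length of bad sequences of trees. With
the descendant and sibling orders, a binary program of length $O(n)$ can
need $\TREE(n)$ stages, where $\TREE$ is Friedman's function. Containment
is decidable, but no algorithm for it can be proved to terminate in
$\ATR$. With least common ancestors in place of the sibling order,
containment is complete for the time class of Kruskal's tree theorem.
Adding nested ``until'' axes takes it beyond $\PCA$.

We also show that containment is Ackermann-complete on colored linear
orders, and that on a decidable hereditary class of ordered structures it
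is decidable if and only if every program is uniformly bounded.
\end{abstract}

\maketitle

\section{Introduction}

Datalog adds recursion to conjunctive queries, and recursion makes
programs hard to analyse. Over arbitrary finite structures one can decide
neither whether one query is contained in another \cite{Shm93} nor whether
a program reaches its fixed point in a bounded number of stages
\cite{GMSV93}. Grohe and Schwandtner \cite{GS09} showed that datalog is
much tamer if it can see an order but no successor relation. On linear
orders, nonemptiness is in EXPTIME, and every program is \emph{uniformly
bounded}: the number of stages it needs, its \emph{closure ordinal}, has a
bound that depends on the program only. Their bound comes from Dickson's
lemma, and they suspected it to be far too large. As further cases they
named colored linear orders and colored trees.

Trees are the data model of XML. Containment of \emph{monadic} programs on
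trees with the child and descendant relations is 2EXPTIME-complete
\cite{FGS14,FS16}. For programs of higher arity, the child relation serves
as a successor and makes containment undecidable. What remains is the
analogue of the setting of \cite{GS09}: arbitrary programs, but only
transitive relations such as ``descendant'' and ``following sibling''.
Here Kruskal's tree theorem \cite{Kru60} can replace Dickson's lemma. It
gives boundedness and decidability with an enormous bound. Bounds obtained
from well-quasi-orders are often far from the truth, the classical example
being coverability in Petri nets \cite{Rac78}. We show that this one is
tight.

Our first main result (Theorem~\ref{thm:main}) concerns the four
vocabularies $\tau$ in the table below. Let $K_\tau(n)$ be the maximum
length of a sequence of trees with $n$ colors and priorities in which the
$i$th tree has at most $i$ nodes and no tree maps homomorphically into a
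later one. We prove that the largest closure ordinal of a program of
length $n$ is $K_\tau(\Theta(n))$, and that containment and equivalence
are complete for time $K_\tau(n^{O(1)})$. For the vocabulary with least
common ancestors, $K_\tau$ is the version for ordered trees of Friedman's
function $\TREE$ \cite{Fri06}.

Our second main result (Theorem~\ref{thm:unprov}) measures these bounds.
Each of the theories in the table fails to prove that all programs are
uniformly bounded, and fails to prove the termination of any algorithm
that decides containment.

\begin{center}\small
\begin{tabular}{|l|l|c|l|}\hline
$\tau$ & relations besides the colors & IDB arity used & out of reach of\\\hline\hline
$\ord$ & descendant & 2 & Peano arithmetic\\
$\sib$ & descendant, following sibling & 2 & $\ATR$\\
$\meet$ & descendant, ordered least common ancestor & 3 & $\ATR$\\
$\gap$ & as $\meet$, and nested until axes & 3 & $\PCA$\\\hline
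\end{tabular}
\end{center}

The lower bounds rest on one observation. With an order, a program can say
that $x$ is at least $k$ steps below the root, but not that it is at most
$k$ steps below. Suppose, however, that a pattern occurs below a certain
node of a branch and nowhere further down. Then ``the pattern occurs at
least $k$ steps below $x$'' is an \emph{upper} bound on the position of
$x$. A bad sequence of trees supplies a long series of such landmarks. A
short program cannot contain their descriptions, so we write each
description on the part of the branch that has already been measured. The
program reads it, finds the landmark, and doubles the measured part. In
this way it defines a successor relation that is longer than the bad
sequence.

In the last two technical sections we return to linear orders. On colored
linear orders, closure ordinals grow like the Ackermann function and
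containment is Ackermann-complete (Theorem~\ref{thm:words}). Finally,
boundedness is the \emph{only} possible reason for decidability in the
presence of an order: on a decidable hereditary class of ordered
structures, containment is decidable exactly if all programs are uniformly
bounded (Theorem~\ref{thm:dich}).

Well-quasi-orders have been applied to queries with order before, notably
by Revesz \cite{Rev93} and van der Meyden \cite{vdM97}. Abiteboul et al.\
\cite{ABMW13} study containment of datalog on data trees. According to
\cite{GS09}, Schwandtner's thesis \cite{Schw08} extends most results of
that paper to colored orders, and some to colored trees. We know the
thesis only from that summary, and we claim no novelty for the qualitative
fact that a well-quasi-order yields boundedness. Kruskal's theorem is used
to prove termination of various decision procedures (see \cite{Pia26} for
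a recent one). The natural complete problems that we know from the
literature on fast-growing complexity, however, stop at the class
$\mathbf F_{\varepsilon_0}$ \cite{HSS14,Sch16,BS26}. Containment for
$\sib$, $\meet$ and $\gap$ lies outside this class. Lower bounds in that
area are usually proved by simulating Hardy computations on an encoding of
ordinals, as in \cite{Schn10,HSS14}. Our construction needs no ordinal
notations, since it works with an arbitrary bad sequence.

\section{Preliminaries}

\subsection{Datalog}
We follow \cite{GS09}; see also \cite{AHV95}. A \emph{program} $\Pi$ is a
finite set of rules
\begin{equation}\label{eq:rule}
R(\bar x)\rd R_1(\bar y_1),\dots,R_m(\bar y_m),\,\epsilon,
\end{equation}
where $R,R_1,\dots,R_m$ are intensional symbols (IDBs) and $\epsilon$ is a
list of atoms over the vocabulary of the input structure. There is no
negation. Bodies may be empty, head variables need not occur in the body,
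and IDBs may be $0$-ary. The \emph{length} of $\Pi$ is the number of
occurrences of relation symbols and variables in it. We assume that it is
at least $2$.

A \emph{derivation} of a fact $R(\bar a)$ in a structure $\A$ is a finite
tree of rule instances, defined as usual. Its \emph{height} is the number
of nodes on a longest branch. We write $R^\A$ for the set of tuples
$\bar a$ such that $R(\bar a)$ has a derivation. The \emph{stage} of a
derivable fact is the least height of a derivation. If a fact has stage
$i>1$, then some fact has stage $i-1$.

The \emph{uniform closure ordinal} $\ucl(\Pi,\C)$ is the supremum of the
stages of all derivable facts in all members of the class $\C$. If it is
finite, $\Pi$ is \emph{uniformly bounded} on $\C$. We write $\cl_\C(n)$
for the supremum of $\ucl(\Pi,\C)$ over all programs of length at most
$n$. (In \cite{GS09} only one rule is applied per step. This changes
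closure ordinals by a factor of at most $n$.) We often use the following.
\begin{enumerate}
\item[(D1)] A homomorphism maps derivations to derivations of the same
height.
\item[(D2)] For a program of length $n$, a derivation of height $h$
involves at most $n^{h+1}$ elements. It is a derivation in every induced
substructure that contains them.
\end{enumerate}

\subsection{Trees and linear orders}
Trees are finite and rooted, and the children of each node are ordered.
Every node $v$ has a \emph{color} $\col(v)$ and a \emph{priority}
$\pr(v)$, both nonnegative integers. In an \emph{$n$-tree} all colors and
priorities are less than $n$. The number of nodes of $t$ is $|t|$. The
\emph{meet} of two nodes is their least common ancestor. We use these
relations.
\begin{itemize}
\item $C_a(x)$: the node $x$ has color $a$.
\item $x<y$: the node $x$ is a proper ancestor of $y$.
\item $x\prec y$: the nodes are siblings, and $x$ is to the left of $y$.
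\item $B(x,y,z)$: the nodes $y$ and $z$ lie in the subtrees of two
different children of $x$, and $y$ is to the left of $z$.
\item $x<_py$: we have $x<y$, and all $z$ with $x<z\le y$ have priority at
least $p$. These are the \emph{until axes}. Note that $<_0$ is $<$.
\end{itemize}
Each of our four vocabularies contains all $C_a$. In addition,
\[
\ord=\{<\},\qquad \sib=\{<,\prec\},\qquad \meet=\{<,B\},\qquad
\gap=\{B\}\cup\{<_p\;:p\ge0\}.
\]
From now on $\tau$ is one of these. We also write $\tau$ for the class of
all trees, viewed as $\tau$-structures. Priorities are visible only in
$\gap$, and where we do not specify them they are $0$.

A program of length $n$ mentions fewer than $n$ colors and fewer than $n$
until axes. So we may merge the colors and the priorities that it cannot
distinguish and renumber them. Thus it suffices to evaluate it on
$n$-trees.

Homomorphisms can be recognised locally. It is immediate from the
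definitions that a color-preserving map $f$ between trees is a
$\tau$-homomorphism if and only if the following holds for every inner
node $v$ with children $u_1,\dots,u_m$ and all applicable $j$:
\begin{equation}\label{eq:local}
\begin{array}{ll}
\ord: & f(v)<f(u_j);\\
\sib: & f(v)<f(u_1)\text{ and }f(u_j)\prec f(u_{j+1});\\
\meet: & f(v)<f(u_j)\text{ and }B(f(v),f(u_j),f(u_{j+1}));\\
\gap: & f(v)<_{\pr(u_j)}f(u_j)\text{ and }B(f(v),f(u_j),f(u_{j+1})).
\end{array}
\end{equation}
In particular, the $\meet$-homomorphisms are the embeddings of ordered
trees in Kruskal's sense.

\begin{lem}\label{lem:small}
Every nonempty set $X$ of nodes of an $n$-tree $t$ is contained in a set
$Y$ of at most $2(n+1)|X|$ nodes such that the $\tau$-structure induced on
$Y$ is again an $n$-tree.
\end{lem}

\begin{proof}
The closure $X'$ of $X$ under meets has fewer than $2|X|$ nodes. For each
pair $u<v$ in $X'$ with no node of $X'$ in between, add the child of $u$
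on the path to $v$. Also add every $z$ with $u<z\le v$ whose priority is
smaller than that of all $z'$ with $z<z'\le v$. These nodes $z$ have
distinct priorities, so the resulting set $Y$ has the required size. It is
closed under meets, and it forms a tree $s$ with the inherited orders,
colors and priorities. The relations $<$ and $B$ of $s$ are the
restrictions of those of $t$.

A node with two children in $s$ belongs to $X'$, so its children in $s$
are children in $t$. Conversely, $Y$ contains the parent of any two of its
nodes that are siblings in $t$. Hence $\prec$ is inherited as well.

Finally, let $x$ be the parent of $y$ in $s$. No node of $t$ strictly
between them has priority less than $\pr(y)$, for the one closest to $y$
would have been added. Hence every $<_p$ is inherited.
\end{proof}

A \emph{colored linear order} is a finite linear order $(A,<)$ in which
each element has exactly one color $C_a$. We denote their class by CLO. As
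derivations are finite, our upper bounds on closure ordinals also hold for
infinite colored linear orders and for infinite trees whose nodes have
finite depth.

\subsection{Algorithmic problems}
For a fixed class $\C$ we study the following problem.

\medskip\noindent\textbf{\itshape Datalog containment problem over $\C$}
\begin{quote}
\textbf{Instance:} A program $\Pi$ and IDBs $P,Q$ of $\Pi$ of equal
arity.\\
\textbf{Question:} Is $P^\A\subseteq Q^\A$ for all $\A\in\C$?
\end{quote}
The \emph{equivalence problem} asks whether $P^\A=Q^\A$ for all
$\A\in\C$. It amounts to two containments, and $P\subseteq Q$ is the same
as $P\cup Q=Q$. So our bounds for containment apply to both problems.

\section{Bad sequences}

\begin{defi}
A sequence $t_1,t_2,\dots$ of trees is \emph{$\tau$-bad} if there are no
$i<j$ with a $\tau$-homomorphism from $t_i$ to $t_j$. By $K_\tau(n)$ we
denote the maximum length of a $\tau$-bad sequence of $n$-trees with
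$|t_i|\le i$ for all $i$. We let
\[
\mathbf K_\tau=\bigcup_{p\text{ polynomial}}\mathrm{DTIME}\big(K_\tau(p(n))\big).
\]
\end{defi}

We derive the finiteness of $K_\tau(n)$ from Friedman's extension of
Kruskal's theorem. For unordered rooted trees with integer labels, an
\emph{embedding} is an injective map $f$ that preserves labels and meets.
It is a \emph{gap embedding} if, whenever $y$ is a child of $x$, all nodes
strictly between $f(x)$ and $f(y)$ have labels at least that of $y$.

\begin{fact}[Friedman, see \cite{Sim85}]\label{fact:gap}
In every infinite sequence of finite unordered trees with labels from a
fixed finite set, some tree has a gap embedding into a later one.
\end{fact}

\begin{lem}\label{lem:wqo}
$K_\tau(n)$ is finite and at least $n$. It can be computed in time
elementary in its value.
\end{lem}

\begin{proof}
We turn an $n$-tree $t$ into an unordered tree $\hat t$. Every node $v$
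gets the label $n\cdot\pr(v)+\col(v)<n^2$. If $v$ has children
$u_1,\dots,u_m$ with $m\ge1$, we attach a path $k_1,\dots,k_{m+1}$ of new
nodes to $v$ and make $u_j$ a child of $k_j$. The label of $k_j$ is
$n^2+\col(u_j)$ for $j\le m$, and that of $k_{m+1}$ is $n^2$.

Let $f$ be a gap embedding of $\hat s$ into $\hat t$. It maps old nodes to
old nodes of the same color. Consider an inner node $v$ of $s$ as above.
By the gap condition, $f(k_1),\dots,f(k_{m+1})$ lie, in this order, on the
path attached to $f(v)$. Since $f(k_j)$ is the meet of $f(u_j)$ and
$f(k_{j+1})$, the node $f(u_j)$ lies in the subtree of the old child $u_j'$
of $f(k_j)$. In $t$, the nodes $u_1'\prec\dots\prec u_m'$ are children of
$f(v)$, and $\col(u_j')=\col(u_j)$. All nodes from $u_j'$ down to $f(u_j)$
have priority at least $\pr(u_j)$.

By \eqref{eq:local}, the restriction of $f$ to $s$ is a homomorphism for
$\gap$, and hence for $\meet$ and $\ord$. The map that agrees with $f$ on
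the root and sends each $u_j$ to $u_j'$ is a homomorphism for $\sib$. So
there is no infinite $\tau$-bad sequence of $n$-trees, and $K_\tau(n)$ is
finite by K\"onig's lemma.

Single nodes of distinct colors show that $K_\tau(n)\ge n$. To compute
$K_\tau(n)$, search exhaustively for bad sequences of length $1,2,\dots$
until there is none.
\end{proof}

If $s$ and $t$ are trees, $\langle s,t\rangle$ is the tree with a new
root, of a new color, that has the subtrees $s$ and $t$. Suppose that $s$
and $s'$ use colors from one set, and $t$ and $t'$ from a disjoint set.
Then a homomorphism $\langle s,t\rangle\to\langle s',t'\rangle$ restricts
to homomorphisms $s\to s'$ and $t\to t'$. Note also that a homomorphism
between two paths of equal length exists only if they spell the same word.

Let $\exp^i$ be the $i$-fold iterate of $x\mapsto2^x$. The next lemma is a
version of Friedman's slowing-down technique \cite{Sim85,Smi85}.

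\begin{lem}\label{lem:slow}
Let $n\ge2$, and let $t_1,\dots,t_L$ be a $\tau$-bad sequence of $n$-trees
with $|t_i|\le\exp^i(n)$. Then $K_\tau(2n+7)\ge\exp^L(n)\ge L$.
\end{lem}

\begin{proof}
Let $m_i=\exp^i(n)$. First list $n$ single nodes with $n$ new colors. Then
list all $3^n$ paths with $n$ nodes over three new colors. Then, for
$i=1,\dots,L$, list the trees $\langle t_i,u\rangle$, where $u$ ranges
over all $3^{m_i}$ paths with $m_i$ nodes over three further new colors.
This sequence is bad, uses at most $2n+7$ colors, and has length at least
$m_L$. A tree $\langle t_i,u\rangle$ has at most
$2m_i+1\le3^{m_{i-1}}$ nodes, and at least $3^{m_{i-1}}$ trees precede it.
\end{proof}

In particular $K_\tau(2n+7)\ge\exp^{K_\tau(n)}(n)$. So for every
elementary function $e$ and all large $n$,
\begin{equation}\label{eq:robust}
e(K_\tau(n))\le K_\tau(2n+7).
\end{equation}
Hence $\mathbf K_\tau$ does not depend on the machine model.

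\section{Lower bounds}

We first show that long successor chains make containment hard. Then we
show how to define them.

\begin{defi}
A program with IDBs $I(\bar z,x)$ and $S(\bar z,x,y)$ \emph{defines a
chain of length $N$ over $\C$} if there are $\A\in\C$, a tuple $\bar c$
and distinct elements $b_1,\dots,b_N$ of $\A$ such that
\[
\{x:(\bar c,x)\in I^\A\}=\{b_1\},\qquad
\{(x,y):(\bar c,x,y)\in S^\A\}=\{(b_i,b_{i+1}):1\le i<N\}.
\]
The tuple $\bar z$ of \emph{parameters} may be empty.
\end{defi}

Nothing is required of the program on the other members of $\C$. The next
lemma adds a consistency test to the usual simulation of Turing machines
to deal with them.

\begin{lem}\label{lem:sim}
Given a program $\Pi$ with IDBs $I$ and $S$ as above, a deterministic
one-tape Turing machine $M$ and an input $w$, one can compute in
polynomial time an extension of $\Pi$ with IDBs $\I{Acc}(\bar z)$ and
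$\I{Bad}(\bar z)$ such that the following hold.
\begin{enumerate}
\item If $M$ does not accept $w$, then $\I{Acc}$ is contained in $\I{Bad}$
over every structure.
\item If $M$ accepts $w$ within $T$ steps and $\Pi$ defines a chain of
length at least $2T+2$ over $\C$, then $\I{Acc}$ is not contained in
$\I{Bad}$ over $\C$.
\end{enumerate}
The new IDBs have arity at most $|\bar z|+2$.
\end{lem}

\begin{proof}
We write configurations as sequences of symbols, with the state attached
to the scanned cell. Cell $0$ holds a fixed end marker $\gamma_0$, and the
head starts on cell $1$. The next content of a cell $p\ge1$ is a function
$\delta$ of the cells $p-1,p,p+1$. The initial configuration is
$\gamma_0\gamma_1\dots\gamma_\ell\gamma_\ell\gamma_\ell\dots$, where
$\gamma_\ell$ is the blank. We add the following rules, for
$0\le j\le\ell$ and all symbols $\alpha,\beta,\gamma$. Every atom also has
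the arguments $\bar z$, which we omit.
\begin{align*}
&\I{Reach}(x)\rd I(x). \qquad \I{Reach}(y)\rd\I{Reach}(x),S(x,y).\\
&\I{Pos}_0(x)\rd I(x). \qquad \I{Pos}_{\min(j+1,\ell)}(y)\rd\I{Pos}_j(x),S(x,y).\\
&\I{Cell}_{\gamma_j}(t,p)\rd I(t),\I{Pos}_j(p). \qquad
 \I{Cell}_{\gamma_0}(t,p)\rd\I{Reach}(t),I(p).\\
&\I{Cell}_{\delta(\alpha,\beta,\gamma)}(t',p)\rd S(t,t'),S(o,p),S(p,q),
 \I{Cell}_\alpha(t,o),\I{Cell}_\beta(t,p),\I{Cell}_\gamma(t,q).\\
&\I{Acc}\rd\I{Cell}_\gamma(t,p)\quad\text{if $\gamma$ carries the accepting state}.\\
&\I{Eq}(x,y)\rd I(x),I(y). \qquad \I{Eq}(x',y')\rd\I{Eq}(x,y),S(x,x'),S(y,y').\\
&\I{Lt}(x,y')\rd\I{Eq}(x,y),S(y,y'). \qquad \I{Lt}(x,y')\rd\I{Lt}(x,y),S(y,y').\\
&\I{Bad}\rd\I{Lt}(x,x).
\end{align*}
Fix a structure and values for $\bar z$. Then $\I{Bad}$ holds if and only
if some element is reached from $I$ by two $S$-walks of different lengths.
If it does not hold, every element $x$ reachable from $I$ has a unique
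such length $\lambda(x)$. By induction on derivations,
$\I{Cell}_\gamma(t,p)$ then implies that $t$ and $p$ are reachable and
that cell $\lambda(p)$ holds $\gamma$ at time $\lambda(t)$. This proves
(1).

On a chain of length $N$, the fact $\I{Bad}$ is not derivable. By
induction on time, the content of cell $j$ at time $i$ is derived whenever
$i+j<N$. This proves (2).
\end{proof}

Now fix a program $\Lambda$ with a unary IDB $G$, over a vocabulary that
contains $<$. A \emph{pattern} is the shape of a derivation. That is, it
is an ordered tree labelled with rules of $\Lambda$, in which a node
labelled with \eqref{eq:rule} has $m$ children, labelled with rules for
$R_1,\dots,R_m$. It is a \emph{$G$-pattern} if its root is labelled with a
rule for $G$. For a pattern $\pi$, let $\pi(\A)$ be the set of tuples with
a derivation of shape $\pi$ in $\A$. The \emph{code} of $\pi$ is the list
of its labels in preorder.

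We reserve a new color for each rule of $\Lambda$, and five new colors
$\#,\square,E_0,E_1,E_2$. Elements with one of these colors are
\emph{digits}. Let
\[
e_i=2^{i+1}-1,\qquad\text{so that }e_0=1\text{ and }e_{i+1}=2e_i+1 .
\]

\begin{defi}\label{def:ladder}
Let $\pi_1,\dots,\pi_L$ be $G$-patterns with $|\pi_j|\le2^j$, and let
$N=e_{L+2}$. Their \emph{inscription} is the following word of length $N$.
Position $e_i$ carries $E_i$ for $i=0,1,2$. For each $j$, the symbol $\#$
followed by the code of $\pi_j$ occupies the positions immediately before
$e_{j+1}$. All other positions carry $\square$.

A tree or colored linear order $\A$ is a \emph{ladder} for
$\pi_1,\dots,\pi_L$ if the following hold.
\begin{enumerate}
\item Its digits are linearly ordered by $<$ and spell the inscription. We
identify them with $1,\dots,N$.
\item For each $j$, the greatest digit in $\pi_j(\A)$ exists and is
$e_{j+2}$.
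\end{enumerate}
\end{defi}

The codes do not overlap, because there are $2^{j+1}-1\ge2^j+1$ positions
strictly between $e_j$ and $e_{j+1}$.

\begin{lem}\label{lem:ladder}
From $\Lambda$ one can compute in polynomial time a program $\Lambda^+$ of
length $O(|\Lambda|)$ with IDBs $I$ and $S$ such that on every ladder, for
any number $L$ of patterns,
\[
I=\{1\}\qquad\text{and}\qquad S=\{(x,x+1):1\le x<e_{L+2}\}.
\]
If the IDBs of $\Lambda$ have arity at most $k$, those of $\Lambda^+$ have
arity at most $k+1$.
\end{lem}

\begin{proof}
We write the color of a digit as a unary predicate. The program has the
rule $D(x)\rd d(x)$ for each digit color $d$, and the rules
\[
I(x)\rd E_0(x),\qquad\qquad x\lhd y\rd D(x),D(y),x<y .
\]
Next come the rules that read codes. For each rule $\rho$ of $\Lambda$, of
the form \eqref{eq:rule}, take new variables $p,p_0,\dots,p_m$ and let
$\beta_\rho$ be the list of atoms
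\[
\rho(p),\;S(p,p_0),\;\I{End}(p_0,p_1),\;\dots,\;\I{End}(p_{m-1},p_m).
\]
We include the two rules
\begin{align*}
\I{End}(p,p_m)&\rd\beta_\rho.\\
R^*(p,\bar x)&\rd\beta_\rho,\;R_1^*(p_0,\bar y_1),\dots,R_m^*(p_{m-1},\bar y_m),\;\epsilon.
\end{align*}
The remaining rules measure positions.
\begin{align*}
\I{Lo}(p,x)&\rd E_0(p),\;p\lhd x.\tag{L1}\\
\I{Lo}(q,y)&\rd\I{Lo}(p,x),\;S(p,q),\;x\lhd z,\;z\lhd y.\tag{L2}\\
\I{Hi}(p,x)&\rd E_1(p),\;E_2(x).\tag{H1}\\
\I{Hi}(q,x)&\rd\#(p),\;S(p,r),\;\I{End}(r,q),\;G^*(r,x),\;D(x).\tag{H2}\\
\I{Hi}(p,x)&\rd\I{Hi}(q,y),\;S(p,q),\;x\lhd z,\;z\lhd y.\tag{H3}\\
S(x,y)&\rd E_0(x),\;x\lhd y,\;y\lhd z,\;E_1(z).\tag{S1}\\
S(y,z)&\rd E_0(x),\;x\lhd y,\;y\lhd z,\;E_1(z).\tag{S2}\\
S(x,y)&\rd\I{Lo}(p,x),\;x\lhd y,\;\I{Hi}(p,y).\tag{S3}\\
S(x,y)&\rd S(p,q),\;\I{Lo}(p,u),\;u\lhd x,\;x\lhd y,\;y\lhd v,\;\I{Hi}(q,v).\tag{S4}
\end{align*}
Let $\A$ be a ladder. If the digit $p$ carries a rule, let $\pi^p$ be the
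subpattern whose code starts at $p$.

\emph{Only correct facts are derived.} We prove the following by
simultaneous induction on derivations. All of $p,q,x,y$ are digits.
\begin{itemize}
\item $S(x,y)$ implies $y=x+1$.
\item $\I{End}(p,q)$ implies that $p$ carries a rule and $q=p+|\pi^p|$.
\item $R^*(p,\bar a)$ implies that $p$ carries a rule for $R$ and
$\bar a\in\pi^p(\A)$.
\item $\I{Lo}(p,x)$ implies $x\ge2p$.
\item $\I{Hi}(p,x)$ implies $x\le2p+1$.
\end{itemize}
If $\beta_\rho$ holds, then by the induction hypothesis
$p_0,\dots,p_{m-1}$ are the starting positions of the codes of the
immediate subpatterns of $\pi^p$, and $p_m=p+|\pi^p|$. This gives the
claims for $\I{End}$ and $R^*$.

The rules (L1), (H1), (S1), (S2) are correct since $e_0,e_1,e_2$ are
$1,3,7$. In (L2) we have $y\ge2p+2=2q$. In (H3) we have
$x\le(2q+1)-2=2p+1$. In (H2), the code of some $\pi_j$ starts at $r$, and
$q=e_{j+1}$. Thus $x$ is a digit in $\pi_j(\A)$, and $x\le e_{j+2}=2q+1$
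by the definition of a ladder. In (S3) we have $2p\le x<y\le2p+1$, and in
(S4) we have $2p\le u<x<y<v\le2p+3$. Both force $y=x+1$.

\emph{All successor facts are derived.} We show by induction on
$i=1,\dots,L+2$ that $S(x,x+1)$ is derivable for all $x<e_i$. For $i=1$
use (S1) and (S2). Suppose the claim holds for some $i\le L+1$. Then (L1)
and (L2) give $\I{Lo}(p,2p)$ for all $p\le e_i$.

Moreover, $\I{Hi}(e_i,e_{i+1})$ is derivable. For $i=1$ this is (H1). For
$i\ge2$, the code of $\pi_{i-1}$ and the symbol $\#$ before it lie before
$e_i$, where all successor facts are available. By induction on the
subpatterns $\pi^p$ of $\pi_{i-1}$, we derive $\I{End}(p,p+|\pi^p|)$, and
$R^*(p,\bar a)$ for all $\bar a\in\pi^p(\A)$. As
$e_{i+1}\in\pi_{i-1}(\A)$, rule (H2) applies.

Now (H3) gives $\I{Hi}(p,2p+1)$ for all $p\le e_i$. So (S3) gives
$S(2p,2p+1)$ for $p\le e_i$, and (S4) gives $S(2p+1,2p+2)$ for $p<e_i$.
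This is the claim for $e_{i+1}=2e_i+1$.
\end{proof}

It remains to build ladders from bad sequences.

\begin{lem}\label{lem:treechain}
For each $n\ge1$ there is a program of length $O(n)$, computable in time
polynomial in $n$, that defines without parameters a chain of length
$2^{K_\tau(n)+3}-1$ over $\tau$. Its IDBs have arity at most $2$ for
$\ord$ and $\sib$, and at most $3$ for $\meet$ and $\gap$.
\end{lem}

\begin{proof}
The program $\Lambda$ has the rules
\[
G(x)\rd x<y,\,T(y)\qquad\text{and}\qquad T(x)\rd C_a(x)\quad(a<n).
\]
For $\ord$ we add $T(x)\rd x<y,\,T(y),\,T(x)$. For $\sib$ we add, for
$a<n$,
\[
T(x)\rd C_a(x),\,x<y,\,U(y).\qquad U(y)\rd T(y).\qquad
U(y)\rd T(y),\,y\prec z,\,U(z).
\]
For $\gap$ we add, for $a,p<n$,
\begin{gather*}
T(x)\rd C_a(x),\,U(x,y).\qquad U(x,y)\rd x<_py,\,T(y).\\
U(x,y)\rd x<_py,\,T(y),\,B(x,y,z),\,U(x,z).
\end{gather*}
For $\meet$ we add the same rules with $p=0$ only. These rules express the
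conditions \eqref{eq:local}. Hence every $n$-tree $t$ has a $G$-pattern
$\pi_t$ such that $x\in\pi_t(\A)$ if and only if some homomorphism from
$t$ to $\A$ sends the root to a proper descendant of $x$. The pattern uses
one rule for each node of $t$, one for each edge, and the rule for $G$. So
$|\pi_t|=2|t|$.

Let $t_1,\dots,t_L$ be a $\tau$-bad sequence of $n$-trees with
$|t_j|\le j$ and $L=K_\tau(n)$. Let $\pi_j=\pi_{t_j}$, so that
$|\pi_j|\le2j\le2^j$. Take a path that spells the inscription of
$\pi_1,\dots,\pi_L$ from the root downwards. For each $j$, attach the root
of $t_j$ as a child to the digit $e_{j+2}$. Call this tree $\A$.

Clearly $e_{j+2}\in\pi_j(\A)$. The image of a homomorphism $t_j\to\A$
contains no digit and lies in the subtree of the image of the root. So it
lies within a single $t_i$, and $i\le j$ because the sequence is bad.
Therefore every digit in $\pi_j(\A)$ is at most $e_{j+2}$. Thus $\A$ is a
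ladder, and $\Lambda^+$ is the desired program.
\end{proof}

\section{Upper bounds for datalog programs on trees}

The upper bound runs in the opposite direction. A long computation yields
a long bad sequence.

\begin{lem}\label{lem:upper}
If $\Pi$ has length $n$, then $\ucl(\Pi,\tau)\le K_\tau(12n+7)$.
\end{lem}

\begin{proof}
Suppose that some fact has stage $L$ in an $n$-tree $t$. For each $i\le L$
choose a fact $P_i(\bar a_i)$ of stage $i$. By (D2) and
Lemma~\ref{lem:small}, it has a derivation of height $i$ in an induced
substructure $s_i$ of $t$ that is an $n$-tree with at most
$2(n+1)n^{i+1}$ nodes.

We encode the fact in the tree. Obtain $s_i'$ from $s_i$ by giving each
node that occurs in $\bar a_i$ a new color, namely the index of its first
occurrence. Let $u_i$ be a path, over further new colors, that spells the
symbol $P_i$ and then, for each entry of $\bar a_i$, the index of its
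first occurrence and its original color. The trees
$t_i=\langle u_i,s_i'\rangle$ use at most $5n+1\le6n$ colors in total, and
\[
|t_i|\le2(n+1)n^{i+1}+2n+2\le\exp^i(6n).
\]

Suppose there is a homomorphism $t_i\to t_j$ with $i<j$. It maps $u_i$
into $u_j$, so $P_i=P_j$. Then the two paths have the same length, so they
are equal. Consequently the restriction to $s_i'$ is a homomorphism
$s_i\to s_j$ that preserves the original colors and maps $\bar a_i$ to
$\bar a_j$. By (D1), the fact $P_j(\bar a_j)$ has stage at most $i$ in
$s_j$ and hence in $t$, a contradiction. So $t_1,\dots,t_L$ is bad, and
Lemma~\ref{lem:slow} gives $L\le K_\tau(12n+7)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\tau$ be one of $\ord,\sib,\meet,\gap$.
\begin{enumerate}
\item There is a constant $c$ such that for all $n\ge2$,
\[
K_\tau(n)\le\cl_\tau(cn)\qquad\text{and}\qquad\cl_\tau(n)\le K_\tau(cn).
\]
\item The datalog containment and equivalence problems over $\tau$ are
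$\mathbf K_\tau$-complete under polynomial-time many-one reductions.
\end{enumerate}
The lower bounds hold for IDBs of arity at most $2$ in the cases $\ord$
and $\sib$, and of arity at most $3$ in the cases $\meet$ and $\gap$.
\end{thm}

\begin{proof}
(1) The upper bound is Lemma~\ref{lem:upper}. For the lower bound, add the
two rules for $\I{Reach}$ from Lemma~\ref{lem:sim} to the program of
Lemma~\ref{lem:treechain}. On a chain $b_1,\dots,b_N$, the fact
$\I{Reach}(b_N)$ has stage at least $N$.

(2) Given a program of length $n$, compute $b=K_\tau(12n+7)$. Suppose that
$\bar a\in P^t\setminus Q^t$ for an $n$-tree $t$. Then $P(\bar a)$ has a
derivation of height at most $b$. By (D2) and Lemma~\ref{lem:small}, it is
derivable in an induced substructure that is an $n$-tree with at most
$2(n+1)n^{b+1}$ nodes. By (D1), the fact $Q(\bar a)$ is not derivable
there. So it suffices to try all $n$-trees up to this size. The total time
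is elementary in $b$, and by \eqref{eq:robust} containment is in
$\mathbf K_\tau$.

For hardness, let $M$ decide the complement of a given language in
$\mathbf K_\tau$ in time $K_\tau(p(|w|))$. On input $w$, apply
Lemma~\ref{lem:sim} to the program of Lemma~\ref{lem:treechain} for
$n=p(|w|)$. Its chain has length at least $2K_\tau(n)+2$. So $\I{Acc}$ is
contained in $\I{Bad}$ over $\tau$ if and only if $M$ does not accept $w$.
\end{proof}

\begin{rem}
Small additions to these vocabularies make containment undecidable. By
Lemma~\ref{lem:sim} it suffices that one program defines arbitrarily long
chains, whose first element can be named by a parameter. The child
relation does so on paths. The relations $\prec$ and $B$ together do so on
combs, by the rule $S(x,y)\rd B(x,y,z),\,y\prec z$. The until axes also
have to be nested. On a path with alternating colors $a$ and $b$, the
union of the two axes ``all $z$ with $x<z\le y$ have color $a$'' and ``all
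have color $b$'' is the child relation.
\end{rem}

\section{Unprovability}

We now compare $K_\tau$ with three functions studied by Friedman. The
\emph{norm} of an ordinal $\alpha<\varepsilon_0$ is defined by $\|0\|=0$
and, for a Cantor normal form with $\beta_1\ge\dots\ge\beta_m$, by
\[
\|\omega^{\beta_1}+\dots+\omega^{\beta_m}\|=m+\|\beta_1\|+\dots+\|\beta_m\| .
\]
Let $\Phi_0(n)$ be the maximum length of a strictly decreasing sequence of
ordinals below $\varepsilon_0$ with $\|\alpha_i\|\le n(i+1)$. Let
$\Phi_1(n)$ be the maximum length of a sequence of unordered trees with
labels less than $n$ and $|t_i|\le n(i+1)$ in which no tree embeds into a
later one. Define $\Phi_2(n)$ in the same way with gap embeddings. The
function $\TREE$ is defined like $\Phi_1$, but with $|t_i|\le i$. So
$\TREE(n)\le\Phi_1(n)$.

A function is \emph{provably recursive} in a theory if it is computed by a
machine that the theory proves to halt on all inputs.

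\begin{fact}[Friedman, see \cite{Sim85,Smi85,Wei03}]\label{fact:fried}
The functions $\Phi_0$, $\Phi_1$, $\Phi_2$ are not bounded by any provably
recursive function of Peano arithmetic, $\ATR$, $\PCA$, respectively.
\end{fact}

These results are often stated as the unprovability of the totality of the
three functions. Their proofs derive the $1$-consistency of the theory
from totality, which gives the form above.

\begin{lem}\label{lem:compare}
For $n\ge1$ and $n'=4n+9$ we have
\[
\Phi_0(n)\le K_\ord(n'),\qquad\Phi_1(n)\le K_\sib(n'),\qquad
\Phi_1(n)\le K_\meet(n'),\qquad\Phi_2(n)\le K_\gap(n').
\]
\end{lem}

\begin{proof}
In each case we translate the given sequence into a bad sequence of
$(2n+1)$-trees whose $i$th member has at most $2n(i+1)+1\le\exp^i(2n+1)$
nodes. Then Lemma~\ref{lem:slow} applies.

For $\meet$ and $\gap$, order the children arbitrarily and use the label
as both color and priority. By \eqref{eq:local}, homomorphisms are then
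embeddings and gap embeddings, respectively.

For $\sib$, order the children arbitrarily and give all nodes one new
color. Give each node $v$ a new first child $v^\circ$, colored with the
label of $v$. Let $g$ be a $\sib$-homomorphism between two such trees, and
let $f(v)$ be the parent of $g(v^\circ)$. Then $f(v)$ is an old node with
the same label as $v$, and $g(v)\le f(v)$. The old children $u$ of $v$ are
siblings of $v^\circ$, so the nodes $g(u)$ are distinct children of
$f(v)$. As $g(u)\le f(u)$, the map $f$ is an embedding of the original
trees.

For $\ord$, let $\omega_0=1$ and $\omega_{d+1}=\omega^{\omega_d}$. We
define a tree $t_d(\alpha)$ for $\alpha<\omega_d$. Let $t_0(0)$ be a
single node of color $0$. For $d>0$ and
$\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_m}$ in normal form, with
$m\ge0$, take a path of $m+1$ nodes of color $d$ and attach
$t_{d-1}(\beta_j)$ to its $j$th node. Then $|t_d(\alpha)|=2\|\alpha\|+1$.

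We claim that a homomorphism $t_d(\alpha)\to t_d(\alpha')$ implies
$\alpha\le\alpha'$. Let $\beta_1',\dots,\beta'_{m'}$ be the exponents of
$\alpha'$. The path is mapped into the path. So $m\le m'$, and the $j$th
node goes to a position at least $j$. Hence $t_{d-1}(\beta_j)$ is mapped
into $t_{d-1}(\beta'_{k})$ for some $k\ge j$. By induction on $d$ we get
$\beta_j\le\beta_k'\le\beta_j'$ for all $j\le m$, and the claim follows.
Finally, $\|\alpha_1\|\le2n$ implies $\alpha_1<\omega_{2n}$, so we may use
$d=2n$.
\end{proof}

\begin{thm}\label{thm:unprov}
Let $\mathsf{Th}$ be Peano arithmetic if $\tau=\ord$, let it be $\ATR$ if
$\tau$ is $\sib$ or $\meet$, and let it be $\PCA$ if $\tau=\gap$.
\begin{enumerate}
\item The function $\cl_\tau$ is not bounded by any provably recursive
function of $\mathsf{Th}$. If $\tau\ne\ord$, then
$\cl_\tau(cn)\ge\TREE(n)$ for some constant $c$ and all $n\ge1$.
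\item Every datalog program is uniformly bounded on $\tau$, but
$\mathsf{Th}$ does not prove this.
\item Containment over $\tau$ is decidable, but not within a time bound
that is provably recursive in $\mathsf{Th}$. So no algorithm that decides
it can be proved in $\mathsf{Th}$ to terminate.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact~\ref{fact:fried} and Lemma~\ref{lem:compare}, the function
$K_\tau$ has no provably recursive bound. Together with
Theorem~\ref{thm:main}, the two also give (1), using $\Phi_1\le\Phi_2$.

(2) By (D1), (D2) and Lemma~\ref{lem:small}, $\cl_\tau(n)$ is the least
$b$ such that no program of length at most $n$ has a fact of stage $b+1$
on an $n$-tree with at most $2(n+1)n^{b+2}$ nodes. Up to renaming there
are finitely many such programs, so this is a decidable condition on $n$
and $b$. If $\mathsf{Th}$ proved that all programs are uniformly bounded,
it would prove that the search for $b$ always ends. This contradicts (1).

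(3) Fix a coding of Turing machines that allows padding. Let $Z$ be the
set of codes $w$ of machines that do not accept $w$ within $K_\tau(|w|)$
steps. By Lemma~\ref{lem:wqo} and \eqref{eq:robust},
$Z\in\mathbf K_\tau$. If containment had a provably recursive time bound,
then by Theorem~\ref{thm:main} some machine $M$ would decide $Z$ within a
provably recursive time bound $g$. For every large $n$, the machine $M$
has a code $w$ of length $n$. If $g(n)\le K_\tau(n)$, then $M$ accepts $w$
exactly if $w\notin Z$, which is absurd. So $K_\tau(n)<g(n)$ for all large
$n$, a contradiction.
\end{proof}

\section{Colored linear orders}

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes
iteration, and let $\Ack(n)=F_n(n)$. The class ACKERMANN consists of the
problems decidable in time $\Ack(p(n))$ for a primitive recursive $p$.
Completeness refers to primitive recursive reductions \cite{Sch16}.

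On colored linear orders the method of Lemma~\ref{lem:upper} would only
give the length of bad sequences for Higman's lemma, which is
hyper-Ackermannian \cite{Sch16}. We do better by comparing a finite order
with a piecewise dense one.

\begin{lem}\label{lem:wordup}
$\cl_{\mathrm{CLO}}(n)\le\Ack(O(n))$.
\end{lem}

\begin{proof}
Let $\Pi$ have length $n$, and let $P(\bar a)$ be derivable in
$\A\in\mathrm{CLO}$. We may assume that $\A$ has at most $n$ colors. We
consider partitions of $\A$ into intervals, called \emph{pieces}, in which
each entry of $\bar a$ is a piece of its own. A \emph{block} is a piece
with more than one element. It is \emph{$r$-rich} if every word of length
$r$ over the colors occurring in it is a subsequence of it.

A block that is not $r$-rich can be split as follows; this is H\'ebrard's
arch factorisation \cite{Heb91}. Repeatedly cut off the shortest prefix
that contains all colors of the block, and make the last element of each
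such prefix a piece of its own. Fewer than $r$ prefixes are cut off. So we
get at most $2r$ pieces, and each new block has fewer colors than the old
one.

Let $s(m)=m^{3m+1}$, $r(m)=m^{s(m)+1}$ and $h(m)=m+2r(m)$. These functions
are elementary, so there is a constant $d\ge1$ with $h(m)\le F_d(m)$ for
all $m\ge1$. Start with $m=2n+1$ and a partition into at most $m$ pieces.
As long as some block is not $r(m)$-rich, split it and replace $m$ by
$h(m)$. The number of pieces never exceeds $m$.

We claim that a run of splits of blocks with at most $j$ colors increases
$m$ to at most $F_{d+2j}(m)$. This is trivial for $j=0$. For $j>0$, the
run creates no block with $j$ colors. So it consists of at most $m$ splits
of such blocks and at most $m+1$ runs for $j-1$. It therefore ends with a
value of at most
\[
F_{d+2j-2}^{\,2m+1}(m)\le F_{d+2j-1}(2m)\le F_{d+2j}(m).
\]
Thus the process stops with $m\le F_{d+2n}(2n+1)$, and then all blocks are
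$r(m)$-rich.

Let $\mathcal D$ arise from $\A$ by replacing each block with a copy of
the rationals, colored with the colors of the block so that each of them
is dense. Then $\A$ embeds into $\mathcal D$ with the one-element pieces
fixed, so $P(\bar a)$ is derivable in $\mathcal D$. By the back-and-forth
argument, two tuples of $\mathcal D$ with the same pieces, colors and
order type are related by an automorphism. So the facts fall into at most
$n(mn^2)^n\le s(m)$ orbits. The stage is constant on each orbit, and the
stages that occur form an initial segment of the positive integers. Hence
$P(\bar a)$ has a derivation of height at most $s(m)$ in $\mathcal D$.

By (D2) this derivation involves at most $r(m)$ elements. By richness they
can be mapped back into $\A$, preserving order and colors and fixing the
one-element pieces. So the stage of $P(\bar a)$ in $\A$ is at most
$s(m)\le F_d(F_{d+2n}(2n+1))\le\Ack(O(n))$.
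\end{proof}

\begin{lem}\label{lem:wordlow}
For each $n\ge1$ there is a program of length $O(n)$ with at most binary
IDBs, computable in time polynomial in $n$, that defines without
parameters a chain of length at least $2^{\Ack(n)+3}-1$ over
$\mathrm{CLO}$.
\end{lem}

\begin{proof}
Let $k=n+2$. The program $\Lambda$ has, for $1\le a\le k$, the rules
\[
G(x)\rd x<y,\,C_a(y).\qquad\qquad G(x)\rd x<y,\,C_a(y),\,G(y).
\]
Every nonempty word $v$ over $\{1,\dots,k\}$ has a pattern with $|v|$
nodes that holds at $x$ if and only if $v$ is a subsequence of the part of
the order after $x$.

Let $v_1$ be the one-letter word $k$. If $v_i=a_iu$ with first letter
$a_i$, let $v_{i+1}=(a_i-1)^{i+1}u$ if $a_i>1$, and $v_{i+1}=u$ if
$a_i=1$. Then $|v_i|\le1+\binom i2\le2^i$. Starting from a word $au$ at
index $i$, the process reaches $u$ at index $h_a(i)$, where $h_1(i)=i+1$
and $h_a(i)=h_{a-1}^{i+1}(i+1)$. By induction, $h_a(i)\ge F_{a-1}(i)$. So
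the process has a last nonempty word $v_L$, and
\[
L\ge F_{n+1}(1)-1=F_n(F_n(1))-1\ge\Ack(n).
\]

Let $s_i=a_ia_{i+1}\dots a_L$. If $v_i=b_1\dots b_m$, then
$s_i=b_1w_1b_2w_2\dots b_mw_m$, where each $w_l$ contains only letters
smaller than $b_l$. So $v_i$ is a subsequence of $s_i$. It is not a
subsequence of $s_{i+1}=w_1b_2w_2\dots b_mw_m$. Indeed, by induction on
$l$, its $l$th letter would have to be matched after $w_l$, which is
impossible for $l=m$.

Take the inscription of the patterns of $v_1,\dots,v_L$, and insert an
element of color $a_i$ directly after the digit $e_{i+2}$, for each $i$.
The inserted elements after $e_{i+2}$ spell $s_i$, and those after any
later digit spell a suffix of $s_{i+1}$. So this order is a ladder, and
Lemma~\ref{lem:ladder} applies.
\end{proof}

\begin{thm}\label{thm:words}
There is a constant $c$ with $\Ack(n)\le\cl_{\mathrm{CLO}}(cn)$ and
$\cl_{\mathrm{CLO}}(n)\le\Ack(cn)$ for all $n\ge2$. The datalog
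containment and equivalence problems over colored linear orders are
\textup{ACKERMANN}-complete, already for binary IDBs.
\end{thm}

\begin{proof}
The bounds on closure ordinals follow from Lemmas~\ref{lem:wordup}
and~\ref{lem:wordlow} as in Theorem~\ref{thm:main}. By (D1) and (D2), a
containment that fails has a counterexample with at most
$n^{\Ack(cn)+1}$ elements, so exhaustive search places the problem in
ACKERMANN. Hardness follows from Lemmas~\ref{lem:sim}
and~\ref{lem:wordlow}.
\end{proof}

\section{Boundedness and decidability}

So far, containment has always been as hard as closure ordinals are large.
On ordered structures there is a general reason for this: every minimal
model of a query carries a definable successor relation. Minimal models
are a standard tool in the study of boundedness \cite{AG94}, and the use
of minimality to enforce a successor relation recalls Gurevich's
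counterexample to the \L o\'s--Tarski theorem in the finite \cite{Gur84}.

Call a class \emph{hereditary} if it is closed under isomorphisms and
nonempty induced substructures.

\begin{thm}\label{thm:dich}
Let $\C$ be a decidable hereditary class of finite structures over a
finite relational vocabulary, each of which is linearly ordered by $<$.
Then the datalog containment problem over $\C$ is decidable if and only if
every datalog program is uniformly bounded on $\C$.
\end{thm}

\begin{proof}
Suppose that all programs are uniformly bounded, and let $\Pi$ have length
$n$. Search for a number $b$ such that no member of $\C$ with at most
$n^{b+2}$ elements has a fact of stage $b+1$. The search ends, and by (D1)
and (D2) we have $\ucl(\Pi,\C)\le b$. It then suffices to test containment
on members with at most $n^{b+1}$ elements.

Conversely, let $\Pi$ be a program of length $n$ that is not uniformly
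bounded. Then for some IDB $P$ there are facts $P(\bar a)$ of arbitrarily
large stage in members of $\C$. For each of them pass to a minimal induced
substructure $\mathcal B\in\C$ that contains $\bar a$ and in which
$P(\bar a)$ is derivable. By (D1) the stage does not decrease. It is at
most $n|\mathcal B|^n$, which bounds the number of facts. So these
structures $\mathcal B$ are arbitrarily large.

Four rules define an IDB $\I{Out}(u,v,x)$ that expresses ``$x\le u$ or
$v\le x$''. Replace each IDB atom $R(\bar x)$ of $\Pi$ by
$R^\circ(u,v,\bar x)$, with new variables $u,v$, and add
$\I{Out}(u,v,x)$ to each rule for each of its original variables $x$. Then
$P^\circ(u,v,\bar a)$ holds if and only if $P(\bar a)$ has a derivation
that involves no element strictly between $u$ and $v$. With parameters
$\bar y,z$, add the rules
\[
I(\bar y,z,z)\rd\;.\qquad\qquad S(\bar y,z,u,v)\rd u<v,\;P^\circ(u,v,\bar y).
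\]
In $\mathcal B$, let $\bar y=\bar a$ and let $z$ be the least element. By
minimality, every derivation of $P(\bar a)$ involves every element of
$\mathcal B$, unless $\mathcal B$ has only one element. So $S$ is exactly
the successor relation of $\mathcal B$. Thus one program defines
arbitrarily long chains over $\C$, and Lemma~\ref{lem:sim} reduces the
halting problem to the complement of the containment problem.
\end{proof}

\section{Concluding remarks}

Uniform boundedness, which Grohe and Schwandtner proved for linear orders,
extends to trees, but the full strength of the underlying
well-quasi-order is needed. Closure ordinals and containment reach the
level of Kruskal's theorem, and of Friedman's gap theorem when until axes
are present. For $\ord$ and $\sib$ this happens at the first possible
arity, since monadic programs translate into monadic second-order logic
and thus have a primitive recursive containment test.

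Several questions remain. We have bounded the functions $K_\tau$ from
below by known functions, but we have not located them exactly in the
fast-growing hierarchy. Our lower bounds use a number of colors that grows
with the program, so they do not determine closure ordinals for a fixed
alphabet or for the uncolored orders of \cite{GS09}. They also use rules
with several IDB atoms in the body, and we do not know the complexity for
linear datalog.

\end{document}
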